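\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}

\title{The Pseudo-Reachability Problem for Arbitrary\\ Linear Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set is pseudo-reachable in a dynamical system if it can be reached when an arbitrarily small perturbation is allowed at every step. For semialgebraic targets, this property was known to be decidable for diagonalisable affine systems. We prove that it is decidable for all affine systems. We also show that the threshold, the infimum of the perturbation sizes that suffice to reach the target, is a computable real number. Reachability under perturbations of size $\eps$ can therefore be decided for every $\eps$ other than the threshold. This exception is necessary: at the threshold the problem is undecidable, already for one fixed diagonalisable linear system. In continuous time the threshold is again computable, and pseudo-reachability is equivalent to bounded-time reachability.
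\end{abstract}

\section{Introduction}

A \emph{discrete-time affine dynamical system} iterates a map $f(x)=Mx+b$, where $M\in\Q^{d\times d}$ and $b\in\Q^d$. When $b=\mathbf 0$ it is called \emph{linear}. These systems model simple loops and linear recurrences, and the basic question about them is whether the orbit of a given point meets a given semialgebraic target. For hyperplanes and halfspaces this amounts to the Skolem and Positivity problems, which are both open \cite{LOW,OW}.

The question changes when each step is subject to an error. An \emph{$\eps$-pseudo-orbit} is a sequence with $\|x_{n+1}-f(x_n)\|\le\eps$ for all $n$, a notion that comes from topological dynamics \cite{Conley}. A target is \emph{$\eps$-pseudo-reachable} if some $\eps$-pseudo-orbit from the starting point meets it, and \emph{pseudo-reachable} if this is so for every $\eps>0$. We call the infimum $\eps^*$ of the values $\eps$ for which the target is $\eps$-pseudo-reachable the \emph{threshold}. Thus pseudo-reachability means $\eps^*=0$, and otherwise $\eps^*$ measures how much noise the system tolerates.

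D'Costa et al.\ \cite{D21} decided pseudo-reachability of points, hyperplanes and halfspaces. D'Costa, Karimov, Majumdar, Ouaknine, Salamati and Worrell \cite{D22} then decided it for all semialgebraic targets, provided that $M$ is diagonalisable, and left the general case open. They also showed that $\eps$-pseudo-reachability for a given $\eps$ is at least as hard as an open subclass of the Skolem problem. \textbf{We prove that pseudo-reachability of semialgebraic targets is decidable for every matrix, and we determine what can be decided for a given $\eps$.} Our results are as follows.
\begin{itemize}
\item It is decidable whether $\eps^*=0$ (Theorem~\ref{thm:main}). The starting point may be replaced by a semialgebraic initial set, as long as either this set or the target is bounded. The ball of perturbations may be replaced by other convex sets.
\item In the same generality, $\eps^*$ can be computed to any precision. Hence $\eps$-pseudo-reachability can be decided whenever $\eps\ne\eps^*$ (Theorem~\ref{thm:threshold}).
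\item It is undecidable whether $\eps^*=1$, and $1$-pseudo-reachability is undecidable. This holds for a fixed diagonalisable linear system with the Euclidean norm (Theorem~\ref{thm:undec}).
\item The boundedness assumption cannot be removed without solving the Skolem and Positivity problems (Proposition~\ref{prop:unbounded}).
\item In continuous time, $\eps^*$ is computable, and pseudo-reachability is equivalent to bounded-time reachability of closed sets (Theorem~\ref{thm:cont}). It is therefore decidable for every matrix under Schanuel's conjecture, as was shown for diagonalisable matrices in \cite{D22}.
\end{itemize}

The closest quantitative result is due to Karimov \cite{Kar}. For the model in which only the initial state is perturbed, he showed that the safety margin of a bounded initial set can be approximated and tested for zero. Our first two results are the counterparts for perturbation at every step. Reachability with a fixed set of perturbations was studied by Fijalkow et al.\ \cite{Fij}. They proved undecidability when this set is a finite union of affine subspaces, Positivity-hardness when it is a convex polytope, and decidability for a class of stable systems. Hilbert's tenth problem, from which our undecidability result is derived, was used in \cite{KKOW} for questions about repeated visits to a target.

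\subsection{Outline of the proofs}

The errors that can accumulate in $n$ steps form the set $\eps R_n$, where $R_n=\sum_{i<n}M^iU$ and $U$ is the unit ball. The method of \cite{D22} needs an exact formula for $R_n$, and none is known for Jordan blocks. We observe that no formula is needed. Since $\eps$ is universally quantified, it is enough to know $R_n$ up to a factor independent of $n$. For example, if $M=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ then $R_n$ is comparable to the box $[-n^2,n^2]\times[-n,n]$. In general we give explicit matrices $W_n$ such that $W_n^{-1}R_n$ stays between two fixed balls. After this rescaling we follow the strategy of \cite{D22,Kar}: replace the rotations by their orbit closure, analyse the resulting real-exponential problem, and return to true time steps by Kronecker's theorem.

To compute the threshold we show that $W_n^{-1}R_n$ converges effectively. Convergence of rescaled reachable sets is a known phenomenon in continuous-time control theory, where it is the subject of the theory of limit shapes of Ovseevich and his coauthors \cite{Ovs,GO}. We prove the effective version that we need directly.

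For undecidability we use the strict convexity of the ball. At the threshold, a single semialgebraic condition on the final state forces the whole sequence of perturbations to lie close to a family with finitely many real parameters. Further coordinates then read off these parameters and test whether they are integers.

\section{Mathematical tools}

We write $\|\cdot\|$ for the Euclidean norm and $B(r)$ for the closed ball of radius $r$ about the origin. The \emph{support function} of a compact convex set $V$ is $h_V(p)=\max_{v\in V}\langle p,v\rangle$. It is additive under sums of sets and satisfies $h_{AV}(p)=h_V(A^\top p)$. Moreover, $V\subseteq V'$ if and only if $h_V\le h_{V'}$. A \emph{body} is a compact convex neighbourhood of the origin. The \emph{gauge} $\gamma_V(x)=\inf\{\eps>0:x\in\eps V\}$ of a body is Lipschitz and lies between two positive multiples of $\|x\|$.

\subsection{First-order logic}

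Semialgebraic sets are given by first-order formulas over the ordered field $\R$ with real algebraic constants. By Tarski's theorem, quantifiers can be eliminated effectively from such formulas. An \emph{exponential formula} is one of the form $\varphi(x,t)=\psi(x,t,\rho_1^t,\dots,\rho_m^t)$, where $\psi$ is a formula as above. The bases $\rho_j>0$ must be either all real algebraic, or all of the form $e^r$ with $r$ real algebraic. The following fact underlies both \cite{D22} and \cite{Kar}.

\begin{lemma}\label{lem:eventual}
Let $\varphi(x,t)$ be an exponential formula.
\begin{enumerate}
\item[(a)] For every real tuple $x$, the truth value of $\varphi(x,t)$ is constant for all large $t$.
\item[(b)] The set of $x$ for which this value is true is semialgebraic and computable.
\item[(c)] For algebraic $x$, one can compute a bound on $t$ beyond which the value is constant.
\end{enumerate}
\end{lemma}
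\begin{proof}
Eliminate the quantifiers of $\psi$. Each polynomial in the result becomes a finite sum $\sum_j c_j(x)t^{a_j}\mu_j^t$, where the $c_j$ are polynomials and the $\mu_j$ are products of bases. Such products can be compared exactly, so we may assume that the pairs $(\mu_j,a_j)$ are distinct and lexicographically decreasing. If all $c_j(x)$ vanish, the sum is zero. Otherwise, for large $t$ it has the sign of the first non-zero $c_j(x)$. This gives (a) and (b). For (c), compute a point beyond which that term outweighs all the others.
\end{proof}

\subsection{Orbits of rotations}

The next lemma collects the theorems of Kronecker and Weyl, together with Masser's bound on multiplicative relations between algebraic numbers \cite{Masser}. See \cite{D22,Kar} for (a) and (b), and \cite[Chapter~6]{Walters} for (c).

\begin{lemma}\label{lem:rot}
Let $\Gamma$ be an orthogonal matrix with algebraic entries, and let $G$ be the closure of $\{\Gamma^n:n\in\N\}$.
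\begin{enumerate}
\item[(a)] $G$ is a compact group, and it is semialgebraic and computable.
\item[(b)] Every neighbourhood of a point of $G$ contains $\Gamma^n$ for infinitely many $n$.
\item[(c)] For continuous $F\colon G\to\R$, the averages $\frac1m\sum_{j<m}F(g\Gamma^j)$ converge to a constant as $m\to\infty$, uniformly in $g\in G$.
\end{enumerate}
\end{lemma}

Averaging does not increase the supremum norm, so the convergence in (c) is also uniform over any compact family of functions $F$. The lemma holds as well for a flow $e^{t\Omega}$ with $\Omega$ skew-symmetric and algebraic, with integral averages in (c). In that case $G$ is computed from the rational linear relations between the eigenvalues of $\Omega$ \cite{COW}.

\section{Decidability for arbitrary discrete-time systems}\label{sec:main}

Let $f(x)=Mx+b$. A \emph{control set} for $M$ is a compact convex semialgebraic set $U\ni\mathbf 0$ such that
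\[
R_n=\sum_{i<n}M^iU
\]
is a body for some $n$. The sets $R_n$ increase, so by search we can find $n_0\ge d$ such that $R_n$ is a body for all $n\ge n_0$. The standard case is $U=B(1)$. The definition also covers, for example, a linear recurrence in which only the newly computed term is perturbed.

\begin{problem}[pseudo-reachability]
The input consists of $M$, $b$, a control set $U$, and non-empty semialgebraic sets $I,S\subseteq\R^d$. An $\eps$-pseudo-orbit is a sequence with $x_0\in I$ and $x_{n+1}\in f(x_n)+\eps U$ for all $n$. Decide whether for every $\eps>0$ some $\eps$-pseudo-orbit meets $S$.
\end{problem}

The states reachable at time $n$ form the set $f^n(I)+\eps R_n$, which grows with $\eps$. Put
\[
\eps_n=\inf\{\eps>0:(f^n(I)+\eps R_n)\cap S\neq\emptyset\},\qquad \eps^*=\inf_{n\in\N}\eps_n .
\]
Each $\eps_n$ is algebraic or $\infty$, and can be computed by quantifier elimination. The threshold $\eps^*$ is finite because $\eps_{n_0}$ is. The target is $\eps$-pseudo-reachable for $\eps>\eps^*$, and is not for $\eps<\eps^*$.

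\begin{theorem}\label{thm:main}
Pseudo-reachability is decidable for all instances in which $I$ or $S$ is bounded.
\end{theorem}

\subsection{Rescaling the accumulated error}

After a computable real algebraic change of basis, $\R^d$ is a product of blocks $\R^m$ and $\C^m\cong\R^{2m}$, one for each real Jordan block of $M$. On each block let $N$ be the shift $Ne_j=e_{j+1}$, $Ne_m=\mathbf 0$. If the eigenvalue $\lambda$ of the block is $0$, we take $M=N$ there. Otherwise we take $M=\lambda e^N$, which is similar to the usual Jordan block. On a block with $\lambda\ne1$ the map $f$ has a fixed point, and we move the origin to it. Then $b$ is supported on the blocks with $\lambda=1$. We transform $U$, $I$ and $S$ accordingly, so that no $\eps_n$ changes.

On a block of size $m$ let $T(t)=\diag(t,t^2,\dots,t^m)$. Since $T(t)^{-1}NT(t)=N/t$, we have
\begin{equation}\label{eq:conj}
T(t)^{-1}e^{\tau N}=e^{(\tau/t)N}\,T(t)^{-1}.
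\end{equation}
Define block-diagonal matrices as follows.
\[
\begin{array}{c|c|cc|cc}
\text{block} & W_n & A_1(t) & \Gamma_1 & A_2(t) & \Gamma_2\\ \hline
\lambda=0 & \Id & \Id & 1 & 0 & 1\\
0<|\lambda|<1 & \Id & \Id & 1 & |\lambda|^te^{tN} & \lambda/|\lambda|\\
|\lambda|=1 & T(n) & T(t)^{-1} & 1 & e^NT(t)^{-1} & \lambda\\
|\lambda|>1 & M^n & |\lambda|^{-t}e^{-tN} & |\lambda|/\lambda & \Id & 1
\end{array}
\]
The matrices $\Gamma_1,\Gamma_2$ are orthogonal. For $n\ge d$ we have $W_n^{-1}=\Gamma_1^nA_1(n)$ and $W_n^{-1}M^n=\Gamma_2^nA_2(n)$. The vector $\beta(n)=W_n^{-1}\sum_{i<n}M^ib$ is a rational function of $n$, and it is bounded by \eqref{eq:conj}. Hence
\begin{equation}\label{eq:closed}
W_n^{-1}\bigl(y-f^n(s)\bigr)=\Gamma_1^nA_1(n)y-\Gamma_2^nA_2(n)s-\beta(n)\qquad(n\ge d).
\end{equation}
For real $t\ge1$, the entries of $A_1(t)$, $A_2(t)$ and $\beta(t)$ are bounded. They are polynomials with algebraic coefficients in $t$, $1/t$ and the numbers $|\lambda|^{\pm t}$.

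Let $K_n=W_n^{-1}R_n$. Writing $h=h_U$, the support function of $K_n$ is
\begin{equation}\label{eq:support}
h_n(p)=\sum_{i<n}h(p_{n,i}),\qquad p_{n,i}=(W_n^{-1}M^i)^\top p .
\end{equation}

\begin{lemma}\label{lem:sandwich}
There are $c,C>0$ such that $B(c)\subseteq K_n\subseteq B(C)$ for all $n\ge n_0$.
\end{lemma}
\begin{proof}
Write $\asymp$ for comparability up to positive constants independent of $n$ and $p$. We must show that $h_n(p)\asymp\|p\|$.

We first claim that $h_n(p)\asymp\sum_{i<n}\|p_{n,i}\|$. The upper bound holds because $U$ is bounded. For the lower bound, note that $h\ge0$, that $p_{n,i+1}=M^\top p_{n,i}$, and that
\[
\sum_{j<n_0}h\bigl((M^\top)^jv\bigr)=h_{R_{n_0}}(v)\ge c'\|v\|
\]
for some $c'>0$. Summing over $v=p_{n,i}$ gives $n_0h_n(p)\ge c'\sum_{i\le n-n_0}\|p_{n,i}\|$. Each of the remaining $n_0-1$ terms is at most a constant times $\|p_{n,n-n_0}\|$. This proves the claim.

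It now suffices to show that $\sum_{i<n}\|p_{n,i}\|\asymp\|p\|$ when $p$ lies in a single block. If $|\lambda|<1$, the terms are $\|(M^\top)^ip\|$ for $0\le i<n$. If $|\lambda|>1$, they are $\|(M^\top)^{-j}p\|$ for $1\le j\le n$. In both cases they are dominated by a convergent geometric series, and the first term is comparable to $\|p\|$.

If $|\lambda|=1$, then \eqref{eq:conj} gives
\begin{equation}\label{eq:neutral}
p_{n,i}=\bar\lambda^{\,i}\,T(n)^{-1}e^{(i/n)N^\top}p .
\end{equation}
This has norm $O(\|p\|/n)$, which gives the upper bound. Its first coordinate has modulus $|Q_p(i/n)|/n$, where $Q_p(\tau)=\sum_{j=1}^mp_j\tau^{j-1}/(j-1)!$. The Riemann sums $\frac1n\sum_{i<n}|Q_p(i/n)|$ converge to $\int_0^1|Q_p|$ uniformly on the sphere $\|p\|=1$. The integral has a positive minimum on this sphere, since $Q_p$ is a non-zero polynomial. This gives the lower bound for all large $n$. For the finitely many other $n$, the term $i=0$ suffices.
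\end{proof}

\subsection{Abstracting the rotations}

Fix a semialgebraic body $V$, which will stand in for $K_n$, and put
\[
\delta_n=\inf_{s\in I,\ y\in S}\gamma_V\bigl(W_n^{-1}(y-f^n(s))\bigr).
\]
For $n\ge n_0$, the same expression with $K_n$ in place of $V$ equals $\eps_n$. Therefore, for $c,C>0$,
\begin{equation}\label{eq:compare}
cV\subseteq K_n\subseteq CV\quad\Longrightarrow\quad \delta_n/C\le\eps_n\le\delta_n/c .
\end{equation}
Let $\Gamma=\diag(\Gamma_1,\Gamma_2)$, and let $G$ be the closure of its powers. For $g=\diag(g_1,g_2)\in G$ and real $t\ge1$ define
\[
\Phi(t,g,s,y)=\gamma_V\bigl(g_1A_1(t)y-g_2A_2(t)s-\beta(t)\bigr),\qquad
\alpha(t)=\inf_{g\in G,\ s\in I,\ y\in S}\Phi(t,g,s,y).
\]
By \eqref{eq:closed}, for $n\ge d$ we have $\delta_n=\inf_{s,y}\Phi(n,\Gamma^n,s,y)\ge\alpha(n)$.

\begin{lemma}\label{lem:limit}
The limit $\ell=\lim_{t\to\infty}\alpha(t)$ exists, is algebraic or $\infty$, and can be computed. Given a rational $q<\ell$, one can compute $n_1$ such that $\alpha(t)\ge q$ for all $t\ge n_1$.
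\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rot}(a), the condition $\alpha(t)<q$ is an exponential formula in $(q,t)$. By Lemma~\ref{lem:eventual}(b), the set of $q$ for which it holds for all large $t$ is a computable semialgebraic set, and it is closed upwards. Let $\ell$ be its infimum. If $q>\ell$, then eventually $\alpha(t)<q$. If $q<\ell$, then eventually $\alpha(t)\ge q$ by Lemma~\ref{lem:eventual}(a), and part (c) gives $n_1$.
\end{proof}

\subsection{Returning to pseudo-orbits}

In the limit, the abstraction loses nothing. This is the only step that uses boundedness.

\begin{lemma}\label{lem:return}
If $I$ or $S$ is bounded, then $\liminf_{n\to\infty}\delta_n=\ell$.
\end{lemma}
\begin{proof}
Since $\delta_n\ge\alpha(n)$, we have $\liminf\delta_n\ge\ell$. For the converse, suppose $\ell<q<q'<q''$. For each large $n$ choose $g^{(n)}\in G$, $s_n\in I$ and $y_n\in S$ with $\Phi(n,g^{(n)},s_n,y_n)<q$. The elements of $G$ are orthogonal and $\beta$ is bounded, so $\|A_1(n)y_n\|$ and $\|A_2(n)s_n\|$ differ by a bounded amount. One of these two sequences is bounded, because $A_1$, $A_2$ and one of $I,S$ are bounded. Hence both are at most some constant $L$.

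Let $g\in G$ be an accumulation point of the $g^{(n)}$. As $\gamma_V$ is Lipschitz, the statement
\[
\exists s\in I.\ \exists y\in S:\quad \|A_1(t)y\|\le L\ \wedge\ \|A_2(t)s\|\le L\ \wedge\ \Phi(t,g,s,y)<q'
\]
holds for infinitely many integers $t$. By Lemma~\ref{lem:eventual}(a), with $g$, $L$ and $q'$ as real parameters, it holds for all large $t$. For any witnesses $s,y$, replacing $g$ by $g'$ changes $\Phi$ by $O(L\|g-g'\|)$, uniformly in $t$. By Lemma~\ref{lem:rot}(b), there are infinitely many $n$ for which replacing $g$ by $\Gamma^n$ changes it by less than $q''-q'$. For all large such $n$ we get $\delta_n<q''$.
\end{proof}

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V=B(1)$ and compute $\ell$. By Lemma~\ref{lem:sandwich} and \eqref{eq:compare}, we have $\delta_n/C\le\eps_n\le\delta_n/c$ for $n\ge n_0$. If $\ell=0$, then $\liminf\eps_n=0$ by Lemma~\ref{lem:return}, so $S$ is pseudo-reachable. Otherwise choose a rational $q$ with $0<q<\ell$, and compute $n_1\ge n_0$ by Lemma~\ref{lem:limit}. Then $\eps_n\ge q/C$ for all $n\ge n_1$. Hence $\eps^*=0$ if and only if $\eps_n=0$ for some $n<n_1$, which we can check.
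\end{proof}

\section{Computing the threshold}\label{sec:threshold}

To approximate $\eps^*$, we need the two constants in \eqref{eq:compare} to be close to each other.

\begin{lemma}\label{lem:cauchy}
Given a rational $\eta\in(0,1)$, one can compute $n_\eta\ge n_0$ and a semialgebraic body $V$ such that $(1-\eta)V\subseteq K_n\subseteq(1+\eta)V$ for all $n\ge n_\eta$.
\end{lemma}
\begin{proof}
Let $\|p\|\le1$. All implied constants below are computable and independent of $p$.

\emph{Separating the three kinds of blocks.} Split $p=p^-+p^0+p^+$ according to whether $|\lambda|<1$, $|\lambda|=1$ or $|\lambda|>1$. Correspondingly, $p_{n,i}=p_i^-+p^0_{n,i}+p^+_{n-i}$, where $p_i^-=(M^\top)^ip^-$ and $p_j^+=(M^\top)^{-j}p^+$. For a computable $\rho<1$ we have $\|p_i^\pm\|=O(\rho^i)$, and $\|p^0_{n,i}\|=O(1/n)$ by \eqref{eq:neutral}. Since $h$ is Lipschitz and $h(\mathbf 0)=0$,
\[
|h(u+v+w)-h(u)-h(v)-h(w)|=O(\|v\|+\|w\|).
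\]
Apply this to each term of \eqref{eq:support}. Take $u=p_i^-$ if $i<\sqrt n$, take $u=p^+_{n-i}$ if $i>n-\sqrt n$, and take $u=p^0_{n,i}$ otherwise. The errors sum to $O(n^{-1/2}+\rho^{\sqrt n})$, so
\[
h_n(p)=\sum_{i\ge0}h(p_i^-)+\sum_{j\ge1}h(p_j^+)+\sum_{i<n}h(p^0_{n,i})+O(n^{-1/2}).
\]
The first two sums do not depend on $n$.

\emph{The blocks with $|\lambda|=1$.} Let $\Pi$ be the projection onto the first coordinate of each such block, so that $T(n)^{-1}=\Pi/n+O(n^{-2})$. Put
\[
F_p(\tau,g)=h\bigl(\Pi g_2^\top e^{\tau N^\top}p^0\bigr)\qquad(\tau\in[0,1],\ g\in G).
\]
This function of $(p,\tau,g)$ is semialgebraic, bounded and Lipschitz. By \eqref{eq:neutral} and the homogeneity of $h$, the third sum equals $\frac1n\sum_{i<n}F_p(i/n,\Gamma^i)+O(1/n)$.

Let $\xi>0$ be rational, and put $\bar F_p(\tau,g)=\frac1m\sum_{j<m}F_p(\tau,g\Gamma^j)$. By Lemma~\ref{lem:rot}(c) there is an $m$ such that
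\[
|\bar F_p(\tau,g)-\bar F_p(\tau,\Id)|\le\xi\quad\text{for all }p,\tau,g.
\]
For each $m$ this is a first-order sentence, so we can find such an $m$. Divide $\{0,\dots,n-1\}$ into intervals of length $m$ and a shorter remainder. On the interval starting at $lm$, replace $i/n$ by $lm/n$, at a cost of $O(m/n)$ per term. The sum over this interval becomes $m\bar F_p(lm/n,\Gamma^{lm})$, which is within $m\xi$ of $m\bar F_p(lm/n,\Id)$. Comparing the resulting Riemann sum with its integral gives
\[
\Bigl|\frac1n\sum_{i<n}F_p(i/n,\Gamma^i)-\int_0^1\bar F_p(\tau,\Id)\,d\tau\Bigr|\le\xi+O(m/n).
\]

\emph{Conclusion.} We have shown that $h_n$ is within $\xi+O(m/n+n^{-1/2})$ of a function independent of $n$. So we can compute $n'\ge n_0$ such that $|h_n(p)-h_{n'}(p)|\le3\xi$ for all $n\ge n'$. Repeat with smaller and smaller $\xi$ until $3\xi\le\eta\min_{\|p\|=1}h_{n'}(p)$. This test is decidable, and it eventually succeeds by Lemma~\ref{lem:sandwich}. Take $n_\eta=n'$ and $V=K_{n'}$.
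\end{proof}

\begin{theorem}\label{thm:threshold}
Given an instance in which $I$ or $S$ is bounded, one can compute $\eps^*$ to any prescribed precision. In particular, there is an algorithm that decides $\eps$-pseudo-reachability for every rational $\eps>0$ with $\eps\neq\eps^*$.
\end{theorem}
\begin{proof}
It suffices to semi-decide both $\eps^*<q$ and $\eps^*>q$ for rational $q$. For the first, search for $n$ with $\eps_n<q$.

For the second, enumerate the rational pairs $(q',\eta)$ with $q'>q$ and $0<\eta<1$. For each pair compute $V$ and $n_\eta$ by Lemma~\ref{lem:cauchy}, and then the limit $\ell$ for this $V$. If $\ell>(1+\eta)q'$, use Lemma~\ref{lem:limit} to compute $n_1\ge n_\eta$ with $\delta_n\ge(1+\eta)q'$ for all $n\ge n_1$. By \eqref{eq:compare}, $\eps_n\ge q'$ for these $n$. Accept if $\eps_n\ge q'$ also holds for all $n<n_1$.

Acceptance implies $\eps^*\ge q'>q$. Conversely, suppose $q<q'<\eps^*$. By \eqref{eq:compare} we have $\delta_n\ge(1-\eta)\eps^*$ for $n\ge n_\eta$, so $\ell\ge(1-\eta)\eps^*$ by Lemma~\ref{lem:return}. For small $\eta$ this exceeds $(1+\eta)q'$, and the procedure accepts.
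\end{proof}

\section{Undecidability of the $\eps$-pseudo-reachability problem}\label{sec:undec}

We now show that the exception in Theorem~\ref{thm:threshold} cannot be avoided. By the negative solution of Hilbert's tenth problem \cite{Mat}, there is a fixed $k\ge1$ for which it is undecidable whether a given $P\in\Z[\zeta_1,\dots,\zeta_k]$ has a zero in $\Z^k$.

\begin{theorem}\label{thm:undec}
There are a rational matrix $M$, diagonalisable over $\Q$, and a rational point $s$ with the following property. Let $b=\mathbf 0$, $I=\{s\}$ and $U=B(1)$. From $P\in\Z[\zeta_1,\dots,\zeta_k]$ one can compute an open semialgebraic set $S$ such that
\begin{enumerate}
\item if $P$ has an integer zero, then $\eps^*<1$;
\item otherwise $\eps^*=1$, and $S$ is not $1$-pseudo-reachable.
\end{enumerate}
Hence it is undecidable whether $\eps^*=1$. Also, $1$-pseudo-reachability is undecidable, whether the bound on the perturbations is strict or not.
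\end{theorem}

\subsection{A test for integers}

Let $\sigma(v)=1/(1+64^{-v})$. For real $m>0$, $n\in\N$ and $\theta=\pm1$, put
\[
\Sigma_\theta(m,n)=\sum_{i<n}\theta^i\sigma(m-i).
\]
The sum $\Sigma_1$ is roughly $m+\frac12$. The alternating sum $\Sigma_{-1}$ detects whether $m$ is an integer.

\begin{lemma}\label{lem:integer}
Let $\mu$ be an integer nearest to $m$, and let $\tau=64^{-m}+64^{m-n}$. Then
\[
\bigl|\Sigma_1-\tfrac12-\mu\bigr|\le2\bigl|\Sigma_{-1}-\tfrac12\bigr|+6\tau .
\]
If $m$ is an integer, then $|\Sigma_{-1}-\frac12|\le2\tau$.
\end{lemma}
\begin{proof}
Let $v=m-\mu$, so $|v|\le\frac12$. We use $\sigma(w)=1-\sigma(-w)$ and $0<\sigma(w)\le64^w$. First extend the sum to all $i\ge0$, with error at most $2\cdot64^{m-n}$. For $0\le i<\mu$ write $\sigma(m-i)=1-\sigma(i-m)$, and extend the sum of the terms $\theta^i\sigma(i-m)$ to all integers $i<\mu$, with error at most $64^{-m}$. Pairing the indices $\mu\pm l$ shows that $\Sigma_\theta$ is within $2\tau$ of
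\[
\sum_{0\le i<\mu}\theta^i+\theta^\mu\bigl(\tfrac12+\psi_\theta\bigr),\qquad
\psi_\theta=\sigma(v)-\tfrac12+\sum_{l\ge1}\theta^l\bigl(\sigma(v-l)-\sigma(-v-l)\bigr).
\]
This expression equals $\mu+\frac12+\psi_1$ for $\theta=1$, and $\frac12+(-1)^\mu\psi_{-1}$ for $\theta=-1$. If $v=0$ then $\psi_\theta=0$, which proves the second claim.

For the first claim it is enough to show that $|\psi_1|\le2|\psi_{-1}|$. Let $\xi=64^v\in[\frac18,8]$, so that $\sigma(v)-\frac12=\frac{\xi-1}{2(\xi+1)}$. The map $w\mapsto w/(1+w)$ is $1$-Lipschitz on $[0,\infty)$. Hence the series in $\psi_\theta$ has absolute value at most
\[
\frac{|\xi-\xi^{-1}|}{63}=\frac{2(\xi+1)^2}{63\,\xi}\,\bigl|\sigma(v)-\tfrac12\bigr|\le\tfrac13\bigl|\sigma(v)-\tfrac12\bigr| .
\]
So both $|\psi_1|$ and $|\psi_{-1}|$ lie between $\frac23$ and $\frac43$ times $|\sigma(v)-\frac12|$.
\end{proof}

\subsection{The reduction}

Let $H=2\diag(1,8)^{\otimes(k+1)}$. Its rows and columns are indexed by the words $\omega=\omega_0\cdots\omega_k\in\{0,1\}^{k+1}$. For a matrix $X$ of the same size and $0\le j\le k$, let $L_j(X)$ be the sum of the entries $X_{\omega\omega}$ with $\omega_j=0$.

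A state $x$ consists of such a matrix $X$, numbers $y_{j,\theta}$ for $0\le j\le k$ and $\theta=\pm1$, and a number $\kappa$. The norm is the Euclidean norm in all these entries. The linear map $M$ is
\[
X\mapsto HXH,\qquad y_{j,\theta}\mapsto\theta\bigl(y_{j,\theta}+L_j(X)\bigr)-L_j(HXH),\qquad\kappa\mapsto\kappa/64 .
\]
Define
\[
r_{j,\theta}=y_{j,\theta}+L_j(X),\qquad Z=X+(H^2-\Id)^{-1}.
\]
Then $M$ sends $r_{j,\theta}$ to $\theta r_{j,\theta}$, so it is diagonal in the coordinates $(X,r,\kappa)$. It sends $Z$ to $HZH-\Id$. The starting point $s$ is the state with $Z=0$, $r=\mathbf 0$ and $\kappa=1$.

Consider a pseudo-orbit of length $n$. Number its perturbations backwards as $u_0,\dots,u_{n-1}$, so that $u_0$ is the last. Let $Y_i$, $v_{i,j,\theta}$ and $v_i'$ be the components of $u_i$ along $X$, $y_{j,\theta}$ and $\kappa$. The final state satisfies
\begin{equation}\label{eq:state}
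Z=\sum_{i<n}H^i(Y_i-\Id)H^i,\quad
r_{j,\theta}=\sum_{i<n}\theta^i\bigl(L_j(Y_i)+v_{i,j,\theta}\bigr),\quad
\kappa=64^{-n}+\sum_{i<n}64^{-i}v_i' .
\end{equation}

For $a\in(0,1)^{k+1}$, define $m_j>0$ by $a_j=8^{-m_j}$, and put
\[
w_i=2^i\bigotimes_{j=0}^k(1,8^ia_j)=H^iw_0,\qquad \Delta(x,a)=2^{k+1}\,|w_0^\top Zw_0|^{1/2}.
\]
Let $\hat u_i$ be the unit vector whose $X$-component is $\hat Y_i=w_iw_i^\top/\|w_i\|^2$ and whose other components vanish. The product form of $w_i$ gives
\[
L_j(\hat Y_i)=\frac1{1+64^ia_j^2}=\sigma(m_j-i).
\]

\begin{lemma}\label{lem:rigid}
Let $x$ be the state at time $n$ of a $1$-pseudo-orbit. For every $a\in(0,1)^{k+1}$ and all $j,\theta$,
\[
|r_{j,\theta}-\Sigma_\theta(m_j,n)|\le\Delta(x,a),\qquad|\kappa-64^{-n}|\le\Delta(x,a).
\]
If $u_i=\hat u_i$ for all $i<n$, then $\Delta(x,a)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:state},
\[
-w_0^\top Zw_0=\sum_{i<n}\|w_i\|^2\bigl(1-\langle u_i,\hat u_i\rangle\bigr)\ge\frac12\sum_{i<n}\|w_i\|^2\,\|u_i-\hat u_i\|^2,
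\]
where the inequality uses $\|u_i\|\le1=\|\hat u_i\|$. The equality proves the last claim. Since $\|w_i\|\ge2^i$, the Cauchy--Schwarz inequality gives
\[
\sum_{i<n}\|u_i-\hat u_i\|\le\bigl(\tfrac43\bigr)^{1/2}\bigl(2|w_0^\top Zw_0|\bigr)^{1/2}\le2\,|w_0^\top Zw_0|^{1/2}.
\]
In the formulas for $r_{j,\theta}$ and $\kappa$ in \eqref{eq:state}, each $u_i$ enters through a linear functional of norm at most $\sqrt{2^k+1}\le2^k$. With $\hat u_i$ in place of $u_i$, these formulas give $\Sigma_\theta(m_j,n)$ and $64^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Define the continuous semialgebraic functions
\[
E_j(x,a)=2\bigl|r_{j,-1}-\tfrac12\bigr|+6\Bigl(a_j^2+\frac{|\kappa|+\Delta}{a_j^2}\Bigr)+3\Delta,\qquad E=\sum_{j=0}^kE_j,
\]
and the cube
\[
Q(x,a)=\bigl\{\zeta\in\R^k:|\zeta_j-(r_{j,1}-r_{0,1})|\le E(x,a)\text{ for }1\le j\le k\bigr\}.
\]
Let $S_P$ be the set of states $x$ such that, for some $a\in(0,1)^{k+1}$, we have $|P|<1$ throughout $Q(x,a)$. This set is semialgebraic and computable from $P$. It is open, because the maximum of $|P|$ on a cube depends continuously on the centre and the radius.

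Let $x$ be the state at time $n$ of a $1$-pseudo-orbit, let $a\in(0,1)^{k+1}$ be arbitrary, and let $\mu_j$ be an integer nearest to $m_j$. By Lemma~\ref{lem:rigid},
\[
64^{-m_j}+64^{m_j-n}\le a_j^2+(|\kappa|+\Delta)/a_j^2 .
\]
Lemmas~\ref{lem:integer} and~\ref{lem:rigid} then give $|r_{j,1}-\frac12-\mu_j|\le E_j$ for all $j$. Hence
\begin{equation}\label{eq:lattice}
(\mu_1-\mu_0,\dots,\mu_k-\mu_0)\in Q(x,a).
\end{equation}
So if $S_P$ is $1$-pseudo-reachable, then $|P|<1$ at an integer point, and this point is a zero of $P$.

Conversely, suppose that $P(\nu)=0$ with $\nu\in\Z^k$. For a large integer $l$, take $m_0=l$, $m_j=l+\nu_j$ and $n=2l$, and use the perturbations $\hat u_i$. Then $\Delta=0$ and $\kappa=64^{-n}$. By the second claim of Lemma~\ref{lem:integer},
\[
E_j\le10\bigl(64^{-m_j}+64^{m_j-n}\bigr),
\]
which tends to $0$ as $l\to\infty$. The cube $Q(x,a)$ contains $\nu$ by \eqref{eq:lattice}, so $x\in S_P$ for large $l$. As $S_P$ is open, the final state stays in $S_P$ when all perturbations are scaled by a factor slightly less than $1$.

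Finally, let $S=S_P\cup\{x:Z_{\omega\omega}>0\}$, where $\omega=0\cdots0$. By \eqref{eq:state}, $Z_{\omega\omega}=\sum_{i<n}4^i((Y_i)_{\omega\omega}-1)$. So the added halfspace is $\eps$-pseudo-reachable exactly when $\eps>1$. Both assertions follow.
\end{proof}

\subsection{Two unbounded sets}

\begin{proposition}\label{prop:unbounded}
The Skolem and Positivity problems for integer linear recurrence sequences reduce to pseudo-reachability in which $I$ is a ray and $S$ is an intersection of two halfspaces. They also reduce to approximating $\eps^*$ for such instances.
\end{proposition}
\begin{proof}
Passing to $u_n^2$ or to $u_n+1$, it suffices to decide whether an integer sequence $u_n=c^\top A^nv$ has a term $u_n\le0$. Choose an integer $q\ge\max(2,2\|A\|)$. Take $b=\mathbf 0$, $U=B(1)$ and
\[
M=\diag(A/q,1/q),\qquad I=\{\tau(v,1):\tau\ge0\},\qquad S=\{(y,z):z\ge1,\ c^\top y\le0\}.
\]
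If $u_n\le0$, then the orbit of $q^n(v,1)$ meets $S$, so $\eps^*=0$. Suppose instead that $u_n\ge1$ for all $n$. Since $\|M\|\le\frac12$, each state $(y,z)$ of an $\eps$-pseudo-orbit is within $2\eps$ of a point $\tau q^{-n}(A^nv,1)$. If $z\ge1$, then $\tau q^{-n}\ge1-2\eps$, and hence $c^\top y\ge1-2\eps-2\eps\|c\|$. Therefore $\eps^*\ge1/(2+2\|c\|)$.
\end{proof}

\section{Pseudo-reachability in continuous time}\label{sec:cont}

In continuous time, an $\eps$-pseudo-orbit is a solution of $\dot x=Mx+b+u(t)$ with $x(0)\in I$, where $u$ is continuous with values in $\eps U$. Here we take $U$ to be a semialgebraic body. The threshold $\eps^*$ is defined as before.

The \emph{bounded-time reachability problem} asks whether the trajectory of $\dot x=Mx$ from a given rational point meets a given closed semialgebraic set during a given rational interval $[0,t_1]$. It can be expressed in the theory of the reals with exponentiation and bounded sine and cosine. That theory is decidable under Schanuel's conjecture \cite{MW,Wil}; see also \cite{COW}.

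\begin{theorem}\label{thm:cont}
For continuous-time instances in which $I$ or $S$ is bounded, the following hold.
\begin{enumerate}
\item Pseudo-reachability is Turing-equivalent to the bounded-time reachability problem. In particular, it is decidable under Schanuel's conjecture.
\item Unconditionally, $\eps^*$ can be computed to any prescribed precision.
\end{enumerate}
\end{theorem}
\begin{proof}
Reversing time exchanges $I$ and $S$ and negates $M$, $b$ and $U$, so we may assume that $I$ is bounded. We may also assume that $I\cap S=\emptyset$, since otherwise $\eps^*=0$. Let $f^t$ be the unperturbed flow. The errors that can accumulate by time $t>0$ for $\eps=1$ form a convex set. Its closure $R_t$ is the body with support function $\int_0^th(e^{\tau M^\top}p)\,d\tau$. Taking the closure does not change the gauge, so
\[
\eps^*=\inf_{t>0}\eps_t,\qquad\eps_t=\inf_{s\in I,\ y\in S}\gamma_{R_t}\bigl(y-f^t(s)\bigr).
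\]
We consider three ranges of $t$.

\emph{Large times.} Choose blocks on which $M=\lambda+N$, with $b$ supported on the blocks with $\lambda=0$. Let $W_t$ be $\Id$, $T(t)$ or $e^{tM}$, according to whether $\operatorname{Re}\lambda$ is negative, zero or positive. Then \eqref{eq:closed} holds for real $t\ge1$, using the last three rows of the table with $|\lambda|^t$ replaced by $e^{t\operatorname{Re}\lambda}$ and $(\lambda/|\lambda|)^n$ by $e^{\mathrm it\operatorname{Im}\lambda}$. The term $\beta(t)=W_t^{-1}\int_0^te^{\tau N}b\,d\tau$ is again a bounded rational function.

Lemma~\ref{lem:sandwich} holds for $K_t=W_t^{-1}R_t$ and $t\ge1$, with integrals in place of sums. Indeed, $h(v)\asymp\|v\|$, the blocks with $\operatorname{Re}\lambda\neq0$ give convergent integrals, and on the other blocks the lower bound is $\int_0^1|Q_p|$ itself. The proofs of Lemmas~\ref{lem:limit} and~\ref{lem:return} use only \eqref{eq:closed} and Lemmas~\ref{lem:eventual} and~\ref{lem:rot}, which cover the present case. So either we find that $\eps^*=0$, or we compute $t_1$ with $\inf_{t\ge t_1}\eps_t>0$.

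\emph{Small times.} As $t\to0$, we have $f^t(s)=s+t(Ms+b)+O(t^2)$ uniformly on $I$, and $h_{R_t}=t\,(1+O(t))\,h$. The constants are computable. Hence $\eps_t=(1+O(t))\,\alpha_0(t)+O(t)$, where
\[
\alpha_0(t)=\inf_{s\in I,\ y\in S}\gamma_U\Bigl(\frac{y-s}t-Ms-b\Bigr)
\]
is semialgebraic. The proof of Lemma~\ref{lem:limit}, applied to $\alpha_0(1/t)$, computes $\ell_0=\lim_{t\to0}\alpha_0(t)=\lim_{t\to0}\eps_t$. If $\ell_0=0$, then $\eps^*=0$. For any rational $q<\ell_0$, we can compute a rational $t_0>0$ such that $\eps_t\ge q$ on $(0,t_0]$.

\emph{Intermediate times.} For $t\in[t_0,t_1]$, the bodies $R_t$ lie between two fixed balls. By compactness, the infimum of $\eps_t$ on this interval is zero if and only if $f^t(\overline I)$ meets $\overline S$ for some $t\in[t_0,t_1]$. The coefficients of the affine map $f^t$ in the original coordinates, together with $t$ and the constant $1$, obey a rational linear differential equation. The condition above says that this vector meets a certain semialgebraic set, which is closed because $\overline I$ is compact. This is an instance of bounded-time reachability, and gives one of the reductions in (1).

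For the other reduction, take a bounded-time instance with closed target $S$ and horizon $t_1$. Add a clock $\dot z=1$ with $z(0)=0$, and use the target $S\times[0,t_1]$ and $U=B(1)$. For $\eps\le\frac12$, a pseudo-orbit can meet this target only up to time $2t_1$. Until then it stays within $O(\eps)$ of the true trajectory. Since the target is closed, it is pseudo-reachable exactly when the true trajectory meets it.

For (2), note that $\eps_t$ is a computable function of $t>0$. Indeed, $f^t$ and the support function of $R_t$ are computable, and the infimum over $y$ can be restricted to a ball of computable radius. So $\eps^*<q$ is semi-decidable, and the minimum of $\eps_t$ on any rational interval $[t_0,t_1]$ with $t_0>0$ is a computable real.

The estimates in the proof of Lemma~\ref{lem:cauchy} also hold with integrals in place of sums. The two tests in that proof now concern extrema of computable functions on compact semialgebraic sets. We perform them numerically, with strict inequalities, dovetailing over the candidates. The body obtained has a computable support function, so it can be replaced by a rational polytope $V$ at an arbitrarily small further loss in $\eta$. We then semi-decide $\eps^*>q$ as in Theorem~\ref{thm:threshold}, by searching for $q'>q$ and $\eta$ such that
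\[
\ell>(1+\eta)q',\qquad \ell_0>q',\qquad \min_{t_0\le t\le t_1}\eps_t>q'.
\]
Here $t_0$ and $t_1$ are the bounds, computed from the first two conditions, outside which $\eps_t\ge q'$. All three conditions hold when $q'<\eps^*$ and $\eta$ is small.
\end{proof}

\section{Discussion}

For discrete-time systems with a bounded initial set or a bounded target, the threshold can be approximated and compared with $0$, but it cannot be compared with $1$. The difference lies in how much must be known about the sets $R_n$. Comparison with $0$ needs their shape only up to a constant factor, and approximation needs it up to a factor close to $1$. Comparison with $1$ depends on their exact boundaries, and these encode integer arithmetic.

Two hypotheses remain, and we have not removed them. When $I$ and $S$ are both unbounded, we do not know whether pseudo-reachability is decidable. By Proposition~\ref{prop:unbounded}, an algorithm would also decide the Skolem and Positivity problems. In continuous time, Theorem~\ref{thm:cont} shows that Schanuel's conjecture can be dispensed with exactly if it can be dispensed with for bounded-time reachability. We have also made no attempt to bound the complexity of our algorithms, or to minimise the dimension in Theorem~\ref{thm:undec}.

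\end{document}
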